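\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}

\title{Bounded motions of an undamped oscillator with saturation:
a short proof\footnote{
\emph{AMS Subject Classification.} Primary: 34C11; secondary: 34B15, 37E40.\hfill\break
\emph{Key words.} Landesman--Lazer conditions, Nehari method, shooting,
lower and upper averages.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Soave and Verzini on the bounded
solutions of $\ddot u+g(u)=p(t)$, where $g$ is bounded and a Landesman--Lazer
condition holds. One-signed solutions are found by shooting, and are joined by
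minimizing a function of their zeros in which the number of zeros is free and
each zero has a fixed cost. Only orders of magnitude enter the argument, so
that $g$ need not be monotone and $p$ need not have an average.
\end{abstract}

\section{Introduction}

We consider the equation
\begin{equation}\label{eq}
\ddot u+g(u)=p(t),
\end{equation}
and we call a solution \emph{bounded} if it is defined on $\R$ and
$u,\dot u\in L^\infty(\R)$. A function $p$ has \emph{asymptotic average}
$A(p)$ if $\frac1T\int_t^{t+T}p\to A(p)$ as $T\to+\infty$, uniformly in
$t\in\R$. Our purpose is to give an elementary proof of the following result,
whose typical application is to $g(u)=\arctan u$.

\begin{theorem}[Soave and Verzini \cite{SoVe}]\label{thm:intro}
Let $g\in\mathcal C^2(\R)$ be bounded and strictly increasing, with exactly one
inflection point, and let $p\in\mathcal C(\R)\cap L^\infty(\R)$ have asymptotic
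average $A(p)$. Then \eqref{eq} has a bounded solution if and only if
\begin{equation}\label{LL}
g(-\infty)<A(p)<g(+\infty).
\end{equation}
When \eqref{LL} holds, there is a sequence $(u_m)$ of bounded solutions, each
with infinitely many zeros, such that $\|u_m\|_\infty\to\infty$.
\end{theorem}

Condition \eqref{LL} goes back to Lazer's work on the periodic problem
\cite{La}. For bounded solutions, and in the presence of a friction term
$c\dot u$ with $c\neq0$, it was obtained by Ahmad \cite{Ah}. Still with
friction, Ortega \cite{Or} dispensed with the existence of $A(p)$, and Ortega
and Tineo \cite{OrTi} worked with the lower and upper averages of $p$. For
$c=0$, Ortega and Verzini \cite{OrVe} treated sublinear powers by a dual form of
Nehari's method \cite{Ne}, and this is the method developed in \cite{SoVe}.
A related approach, through generating functions of non-periodic twist maps,
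is that of Kunze and Ortega \cite{KuOr}. Engui\c ca and Ortega \cite{EnOr} used
generating functions to prove the analogue of Theorem \ref{thm:intro} for
$g(u)=\operatorname{sign}u$.

We keep the general plan of \cite{OrVe,SoVe}: positive and negative solutions
are placed on adjacent intervals, and their corners are removed by optimizing
the total action with respect to the endpoints. Both halves of the plan are
carried out differently.

In \cite{SoVe} the one-signed solutions are constrained minimizers. Their
positivity, uniqueness and non-degeneracy need separate arguments, the last one
based on the Ambrosetti--Prodi theory of singular points, and the action is
differentiated by approximating $p$. Here they come from the Cauchy problem.
In Section \ref{sec:positive} we show that a solution leaving zero with large
speed stays above a parabola until it returns to zero. In Section
\ref{sec:action} this one inequality gives non-degeneracy, through the
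Hartman--Wintner form of Lyapunov's inequality \cite{HaWi}, and then all that we
need to know about the action.

The second difficulty is to keep the lengths of the intervals comparable,
uniformly in their number. In \cite{SoVe} that number is fixed, so that two
zeros inserted in a long interval must be taken away near a short one. The
comparison uses the sharp asymptotics of the action. In Section
\ref{sec:sign} we leave the number free and charge a fixed cost for each
interval. This is the familiar replacement of a constraint by a multiplier, as
in Ma\~n\'e's free-time action \cite{Ma}. Inserting and removing zeros become
independent operations, and it is enough to know that the action is of the order
of the cube of the length.

As a consequence the proof works under weaker assumptions than those of Theorem
\ref{thm:intro}, see Theorem \ref{thm:main} and Remark \ref{rem:iff}. On the
other hand it does not prescribe the number of zeros, and we do not discuss the
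additional result of \cite{SoVe} on subharmonics. No result of the papers quoted
above is used in the proof.

\section{Preliminaries}

For $p\in\mathcal C(\R)\cap L^\infty(\R)$ let
\[
\underline A(p):=\liminf_{T\to+\infty}\,\inf_{t\in\R}\frac1T\int_t^{t+T}p,
\qquad
\overline A(p):=\limsup_{T\to+\infty}\,\sup_{t\in\R}\frac1T\int_t^{t+T}p .
\]
Both numbers equal $A(p)$ when the asymptotic average exists. We shall assume
that
\begin{gather}
\text{$g\in\mathcal C^1(\R)$ has finite limits $g_\pm$ at $\pm\infty$, and
$\lim_{|s|\to\infty}sg'(s)=0$;}\tag{h1}\label{h1}\\
p\in\mathcal C(\R)\cap L^\infty(\R),\qquad
g_-<\underline A(p)\le\overline A(p)<g_+.\tag{h2}\label{h2}
\end{gather}
The function $g$ of Theorem \ref{thm:intro} satisfies \eqref{h1}. Indeed, it is
convex to the left of its inflection point and concave to the right, so that
for large $|s|$
\[
0\le\tfrac12|s|\,g'(s)\le|g(s)-g(s/2)|\to0 .
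\]
Moreover, the inequalities in \eqref{h2} are necessary as soon as
$g_-<g(s)<g_+$ for all $s$. If $u$ is a bounded solution, then
\[
\frac1T\int_t^{t+T}p=\frac{\dot u(t+T)-\dot u(t)}{T}+\frac1T\int_t^{t+T}g(u);
\]
the first term on the right tends to $0$ uniformly in $t$, and the second stays
in a compact subset of $(g_-,g_+)$. Theorem \ref{thm:intro} therefore follows by
taking $\mu=\mu_m\to\infty$ in the next statement.

\begin{theorem}\label{thm:main}
Assume \eqref{h1} and \eqref{h2}. There is $C>0$ such that, for every
sufficiently large $\mu$, equation \eqref{eq} has a solution $u$ on $\R$ with
\[
\|u\|_\infty\le C\mu^2,\qquad \|\dot u\|_\infty\le C\mu,\qquad
\max_I u\ge\frac{\mu^2}{C},\qquad \min_I u\le-\frac{\mu^2}{C}
\]
for every closed interval $I$ of length $C\mu$.
\end{theorem}

\begin{remark}\label{rem:iff}
In particular, if \eqref{h1} holds and $g_-<g<g_+$, then \eqref{h2}
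characterizes the bounded continuous forcing terms for which \eqref{eq} has a
bounded solution, whether or not they have an average.
\end{remark}

From now on \eqref{h1} and \eqref{h2} are in force. We set
$G(s):=\int_0^sg$ and $M:=\|g\|_\infty+\|p\|_\infty$. Every solution satisfies
$|\ddot u|\le M$, hence is defined on $\R$. By Rolle's theorem, if
$u(a)=u(b)=0$ then
\begin{equation}\label{upper}
|\dot u|\le M(b-a),\qquad |u|\le M(b-a)^2\qquad\text{in }[a,b].
\end{equation}
Let $x(t;a,v)$ denote the solution with $x(a)=0$, $\dot x(a)=v$. Since $g$ is
$\mathcal C^1$ and $p$ is continuous, $x$ and $\dot x$ are $\mathcal C^1$
functions of $(t,a,v)$, and $\psi=\pa_vx$ solves
\begin{equation}\label{variational}
\ddot\psi+g'(x)\psi=0,\qquad\psi(a)=0,\quad\dot\psi(a)=1 .
\end{equation}
This is the standard theorem on dependence on initial conditions
\cite[Chapter V, Theorem 3.1]{Ha}.

\section{Positive solutions on large intervals}\label{sec:positive}

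Let $\gamma:=\frac14\bigl(g_+-\overline A(p)\bigr)>0$.

\begin{lemma}\label{lem:parabola}
There is $v_0>0$ such that, for all $a\in\R$ and $v\ge v_0$, the solution
$x(\cdot\,;a,v)$ has a first zero $b=\beta(a,v)$ to the right of $a$, and
\begin{equation}\label{parabola}
x(t;a,v)\ge\gamma(t-a)(b-t)\qquad\text{for }t\in[a,b].
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the conclusion fails along a sequence $(a_n,v_n)$ with
$v_n\to+\infty$. The functions $w_n(s):=v_n^{-2}\,x(a_n+v_ns;a_n,v_n)$ satisfy
\[
\ddot w_n=p(a_n+v_ns)-g(v_n^2w_n),\qquad w_n(0)=0,\quad\dot w_n(0)=1 .
\]
As $|\ddot w_n|\le M$, a subsequence converges in
$\mathcal C^1_{\rm loc}(\R)$ to some $w$ with $w(0)=0$, $\dot w(0)=1$. Let
$(0,\tau)$, $0<\tau\le+\infty$, be the maximal interval on which $w>0$. There
$g(v_n^2w_n)\to g_+$ pointwise and boundedly. We integrate the equation over
$[r,s]\subset[0,\tau)$ and let $n\to\infty$, obtaining
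\[
\dot w(s)-\dot w(r)\le\bigl(\overline A(p)-g_+\bigr)(s-r)=-4\gamma(s-r).
\]
Thus $w(s)+2\gamma s^2$ is concave on $[0,\tau)$. This implies first that
$w(s)\le s-2\gamma s^2$, so that $\tau$ is finite and $w(\tau)=0$, and then that
\[
w(s)\ge2\gamma s(\tau-s)\qquad\text{in }[0,\tau].
\]
In particular $\dot w(\tau)<0$. Since both zeros $0$ and $\tau$ of $w$ are
simple, for large $n$ the function $w_n$ has a first positive zero $\tau_n$, and
$\tau_n\to\tau$. The functions $z_n(y):=\tau_n^{-2}w_n(\tau_ny)$ converge in
$\mathcal C^1([0,1])$ to $z(y):=\tau^{-2}w(\tau y)\ge2\gamma y(1-y)$, and all of
them vanish at $0$ and $1$. Hence, for large $n$,
\[
z_n(y)\ge z(y)-\|\dot z_n-\dot z\|_\infty\min\{y,1-y\}\ge\gamma y(1-y)
\qquad\text{in }[0,1].
\]
This is \eqref{parabola} with $b=a_n+v_n\tau_n$, a contradiction.
\end{proof}

By \eqref{upper} and \eqref{parabola}, the speeds at the two zeros are
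comparable with the length $\ell=b-a$:
\begin{equation}\label{speeds}
\gamma\ell\le v\le M\ell,\qquad\gamma\ell\le-\dot x(b;a,v)\le M\ell .
\end{equation}

\section{Non-degeneracy and differentiability of the action}\label{sec:action}

\begin{lemma}\label{lem:twist}
If $v_0$ is large enough, then $\beta$ is of class $\mathcal C^1$ and
$\pa_v\beta\neq0$ in $\R\times(v_0,+\infty)$.
\end{lemma}

\begin{proof}
The zeros $a$ and $b=\beta(a,v)$ of $x$ are simple, and $x>0$ between them.
By the implicit function theorem $\beta$ is $\mathcal C^1$, and
$\pa_v\beta=-\psi(b)/\dot x(b)$, with $\psi$ as in \eqref{variational}. Assume
that $\psi(b)=0$. Then
\[
\psi(t)=\int_a^b\frac{(\min\{t,s\}-a)(b-\max\{t,s\})}{\ell}\,
g'(x(s))\,\psi(s)\,ds\qquad\text{in }[a,b],
\]
and the kernel lies between $0$ and $(s-a)(b-s)/\ell$. We evaluate at a maximum
point of $|\psi|$ and divide by $\max_{[a,b]}|\psi|>0$. Setting
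$\omega(r):=\sup_{s\ge r}s|g'(s)|$ for $r\ge0$, and using \eqref{parabola}
twice, we get
\begin{align*}
1&\le\frac1\ell\int_a^b(s-a)(b-s)\,|g'(x(s))|\,ds\\
&\le\frac1{\gamma\ell}\int_a^bx(s)\,|g'(x(s))|\,ds
\le\frac1\gamma\int_0^1\omega\bigl(\gamma\ell^2y(1-y)\bigr)\,dy .
\end{align*}
By \eqref{h1}, $\omega$ is bounded and tends to $0$ at infinity, so the last
integral tends to $0$ as $\ell\to\infty$. Since $\ell\ge v_0/M$, this is
impossible for large $v_0$.
\end{proof}

The next proposition contains everything that will be used in Section
\ref{sec:sign}. Our $\f^\pm$ is the action with its sign reversed, so that we
shall minimize where \cite{OrVe,SoVe} maximize.

\begin{proposition}\label{prop:arches}
There are $L>0$ and an integer $K\ge1$ with the following property. To every
$(a,b)$ with $\ell:=b-a\ge L$ one can associate two solutions
$u_\pm=u_\pm(\cdot\,;a,b)$ of \eqref{eq}, vanishing at $a$ and $b$, in such a
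way that:
\begin{itemize}
\item[(i)] $\pm u_\pm(t)\ge(t-a)(b-t)/K$ and $|\dot u_\pm(t)|\le K\ell$ in
$[a,b]$; in particular, $\pm\dot u_\pm(a)$ and $\mp\dot u_\pm(b)$ belong to
$[\ell/K,K\ell]$;
\item[(ii)] the functions
$\f^\pm(a,b):=\int_a^b\bigl[G(u_\pm)-pu_\pm-\frac12\dot u_\pm^2\bigr]\,dt$
are of class $\mathcal C^1$, with
\[
\pa_a\f^\pm=-\tfrac12\dot u_\pm^2(a),\qquad\pa_b\f^\pm=\tfrac12\dot u_\pm^2(b);
\]
\item[(iii)] $\ell^3/K\le\f^\pm(a,b)\le K\ell^3$.
\end{itemize}
\end{proposition}

\begin{proof}
Replacing $u$, $g(s)$, $p$ by $-u$, $-g(-s)$, $-p$ preserves \eqref{h1},
\eqref{h2} and the integrand in (ii). It is therefore enough to treat the
positive sign, and then to take the larger of the two values of $L$ and of $K$.

For fixed $a$, the function $v\mapsto\beta(a,v)-a$ is strictly monotone on
$(v_0,+\infty)$ by Lemma \ref{lem:twist}, and lies between $v/M$ and $v/\gamma$
by \eqref{speeds}. Hence, whenever $b-a>v_0/\gamma$, the equation $\beta(a,v)=b$
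has exactly one root $v(a,b)>v_0$, which is a $\mathcal C^1$ function of $(a,b)$
by the implicit function theorem. We put $u=u_+(t;a,b):=x(t;a,v(a,b))$. For
large $K$, (i) follows from \eqref{upper} and \eqref{parabola}.

Both $u$ and $\dot u$ are $\mathcal C^1$ in $(t,a,b)$, so $\f^+$ is
$\mathcal C^1$. Let $\xi:=\pa_bu$. Differentiating the identities
$u(a;a,b)=u(b;a,b)=0$ we find $\xi(a)=0$ and $\xi(b)=-\dot u(b)$. Since
$g(u)-p=-\ddot u$,
\[
\pa_b\f^+=-\tfrac12\dot u^2(b)-\int_a^b(\ddot u\xi+\dot u\dot\xi)\,dt
=-\tfrac12\dot u^2(b)-\bigl[\dot u\xi\bigr]_a^b=\tfrac12\dot u^2(b).
\]
Likewise $\eta:=\pa_au$ has $\eta(a)=-\dot u(a)$ and $\eta(b)=0$, whence
$\pa_a\f^+=\frac12\dot u^2(a)-[\dot u\eta]_a^b=-\frac12\dot u^2(a)$.

Finally, $|\f^+|\le2M^2\ell^3$ by \eqref{upper}, and
$\pa_b\f^+\ge\frac12\gamma^2\ell^2$ by \eqref{speeds}. Integration in $b$,
starting from $a+L_0$ with $L_0:=2v_0/\gamma$, gives
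\[
\f^+(a,b)\ge-2M^2L_0^3+\tfrac16\gamma^2(\ell^3-L_0^3)\qquad\text{for }\ell\ge L_0 .
\]
Thus (iii) holds if $L\geq L_0$ and $K$ are large enough.
\end{proof}

\section{Sign-changing solutions}\label{sec:sign}

Fix $\mu>3K^5L$ and an integer $n>3K\mu$. We consider all the partitions
\[
-n=t_0<t_1<\dots<t_k=n,\qquad\ell_i:=t_{i+1}-t_i\ge L,
\]
where \emph{the number $k\ge1$ is not prescribed}, and we minimize
\[
\Psi:=k\mu^3+\sum_{i=0}^{k-1}\f^{\sigma(i)}(t_i,t_{i+1}),\qquad
\sigma(i):=\begin{cases}+&\text{for even $i$,}\\-&\text{for odd $i$.}\end{cases}
\]
The minimum is attained: $k\le2n/L$, and for each $k$ the function $\Psi$ is
continuous on a compact set. We fix a minimizing partition and write
$u_i:=u_{\sigma(i)}(\cdot\,;t_i,t_{i+1})$. Note that inserting or removing an
even number of consecutive points does not alter the signs attached to the
intervals left untouched.

\begin{lemma}\label{lem:gaps}
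For every $i=0,\dots,k-1$,
\[
L<\frac{\mu}{3K^5}\le\ell_i\le3K\mu ,
\]
and $\dot u_{i-1}(t_i)=\dot u_i(t_i)$ for every $i=1,\dots,k-1$.
\end{lemma}

\begin{proof}
We compare the minimizer with three modifications of it.

\medskip\noindent\textbf{Step 1)} \emph{Splitting an interval.}
Suppose that $\ell_i>3K\mu$. We divide the $i$-th interval into $2K+1$ equal
parts, which are longer than $L$. By minimality and Proposition
\ref{prop:arches}(iii),
\[
\frac{\ell_i^3}{K}\le2K\mu^3+(2K+1)\,K\Bigl(\frac{\ell_i}{2K+1}\Bigr)^3
\le2K\mu^3+\frac{\ell_i^3}{4K}.
\]
Then $\ell_i^3\le\frac83K^2\mu^3$, a contradiction. Hence $\ell_i\le3K\mu$ for
all $i$ and, by the choice of $n$, $k\ge3$.

\medskip\noindent\textbf{Step 2)} \emph{Moving a point.}
Let the $i$-th and the $j$-th intervals be adjacent, in either order, with
common endpoint $\tau$. If $\ell_j>L$, we may move $\tau$ by a small $\eps>0$
into the $j$-th interval. By Proposition \ref{prop:arches}(ii), $\Psi$ changes by
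$\frac\eps2\bigl(\dot u_i^2(\tau)-\dot u_j^2(\tau)\bigr)+o(\eps)$. Therefore
\begin{equation}\label{onesided}
\ell_j>L\quad\Longrightarrow\quad|\dot u_j(\tau)|\le|\dot u_i(\tau)| .
\end{equation}
By Proposition \ref{prop:arches}(i) this gives $\ell_j\le K^2\ell_i$, an
inequality which is obvious in the remaining case $\ell_j=L$.

\medskip\noindent\textbf{Step 3)} \emph{Merging three intervals.}
Since $k\ge3$, the $i$-th interval is one of three consecutive intervals. By
Step 2 their total length is at most $(1+K^2+K^4)\ell_i\le3K^4\ell_i$. We
remove the two points which separate them. This lowers $k$ by $2$, and replaces
three positive terms of the sum by a single one, not exceeding
$K(3K^4\ell_i)^3$. By minimality,
\[
2\mu^3\le K(3K^4\ell_i)^3,\qquad\text{so that}\qquad
\ell_i\ge\frac{\mu}{3K^5}>L .
\]

Now \eqref{onesided} applies on both sides of each interior point $t_i$, and
gives $|\dot u_{i-1}(t_i)|=|\dot u_i(t_i)|$. The two derivatives have the same
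sign by Proposition \ref{prop:arches}(i), because $\sigma(i-1)\neq\sigma(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:gaps}, $u_{i-1}$ and $u_i$ have the same Cauchy data at
$t_i$. Thus all the $u_i$ coincide with a single solution $U_n$ of \eqref{eq}.
The same lemma and Proposition \ref{prop:arches}(i) give
\[
|\dot U_n|\le3K^2\mu,\qquad|U_n|\le9K^3\mu^2\qquad\text{in }[-n,n].
\]
Every closed interval $I\subset[-n,n]$ of length at least $9K\mu$ contains two
consecutive intervals of the partition. At their midpoints $U_n$ has opposite
signs, and modulus at least $\min_i\ell_i^2/(4K)\ge\mu^2/(36K^{11})$.

None of these bounds depends on $n$. Along a subsequence
$(U_n(0),\dot U_n(0))$ converges, and so $U_n$ converges in
$\mathcal C^1_{\rm loc}(\R)$ to a solution $u$ of \eqref{eq}. The bounds pass to
the limit, and the theorem holds with $C=36K^{11}$.
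\end{proof}

\end{document}
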